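# Strong Matching of Points with Disks and Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong matching of a set $P$ of $n$ points in $\mathbb R^d$ is a family of pairwise disjoint balls, each containing exactly two points of $P$. We prove that every planar set has a strong matching of size at least $\lceil 2(n-1)/9\rceil$. The previous bound, $\lceil (n-1)/8\rceil$, dates from 2004. Our proof puts a measure on the set of all empty disks and bounds the measure of the intersecting pairs by the Rogers–Shephard inequality. We also determine how the problem depends on the dimension: the fraction of the points that can always be matched in $\mathbb R^d$ is $2^{-\Theta(d)}$. When the dimension is unrestricted, there are sets whose largest strong matching has size only $n^{o(1)}$.

## 1 Introduction

Let $P$ be a set of $n\ge2$ points in $\mathbb R^d$. A closed ball is a *Delaunay ball* of $P$ if it has two points of $P$ on its boundary and contains no other point of $P$. These two points form an edge of the Delaunay graph. A *strong matching* is a family of pairwise disjoint Delaunay balls. If the balls may overlap but their edges form a matching, the matching is called *weak*.

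We write $\nu(P)$ for the largest size of a strong matching. Let $f_d(n)$ be the minimum of $\nu(P)$ over all $n$-point sets in $\mathbb R^d$ in general position, meaning that no $d+1$ points lie on a hyperplane and no $d+2$ lie on a sphere. This paper studies $f_d(n)$.

### 1.1 Previous Work

Dillencourt [12] showed that a planar Delaunay triangulation has a matching of size $\lfloor n/2\rfloor$, which settles the weak problem in the plane. Ábrego et al. [2] introduced strong matchings. They proved $f_2(n)\ge\lceil (n-1)/8\rceil$ and gave arbitrarily large sets with $\nu(P)\le 36n/73$. We know of no later improvement of their lower bound.

Subsequent work concerned other shapes. For axis-parallel squares, Ábrego et al. [3] obtained the lower bound $\lceil n/5\rceil$, and Bereg et al. [7] proved that deciding the existence of a perfect strong matching is NP-hard. Biniaz, Maheshwari and Smid [9] raised the bound for squares to $\lceil (n-1)/4\rceil$. By choosing edges greedily from a minimum spanning tree, they also obtained $\lceil (n-1)/9\rceil$ for equilateral triangles of fixed orientation and $\lceil (n-1)/17\rceil$ for diametral disks. They asked for better bounds and for results on other convex shapes.

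Solé Pi [18] studied packings of homothets of a convex body in $\mathbb R^d$ in which each homothet covers at least $k$ points. He obtained bounds that are linear in $n/k$, with constants depending on $d$. We know of no earlier result showing that the constant for strong matchings with balls must tend to zero as $d$ grows.

### 1.2 Our results

Section 2 collects some tools. In Section 3 we prove that $f_2(n)\ge\lceil 2(n-1)/9\rceil$. Instead of selecting a spanning tree or a matching in advance, we work with all Delaunay disks at once and weight them by angle. Their total mass is $n-1$, and a random one meets mass at most $5$ on average.

In Section 4 we show that $f_d(n)/n$ is exponentially small in $d$, which is tight up to the constant in the exponent. In Section 5 we show that there is no dimension-free bound of the form $n^{\varepsilon}$. Table 1 lists the results. The lower bounds do not need general position. The upper bounds hold even if a ball may contain more than two points.

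**Table 1.** Bounds on the size of strong matchings with balls.

| dimension | previous bound | new bound | reference |
|---|---|---|---|
| $d=2$ | $\ge\lceil (n-1)/8\rceil$ [2] | $\ge\lceil 2(n-1)/9\rceil$ | Theorem 1 |
| fixed $d$ | $\Omega_d(n)$ [18] | $2^{-\Theta(d)}\,n$ | Theorem 2 |
| unrestricted | none | $\le\exp O(\sqrt{\log n\log\log n})$ | Theorem 3 |

## 2 Preliminaries

We use two classical facts.

**Fact 1** (Danzer [11], Stachó [19]; see also [10]). *Every finite family of pairwise intersecting closed disks can be pierced by four points.*

**Fact 2** (Rogers and Shephard [17]). *Every planar convex body $Q$ satisfies $\operatorname{area}(Q-Q)\le 6\operatorname{area}(Q)$.*

Write $u\times v$ for the determinant of two planar vectors. If $Q$ is a convex polygon with edge vectors $e_1,\dots,e_m$, then $Q-Q$ is a translate of the zonotope $\sum_i[0,e_i]$, since both polygons have the edge vectors $\pm e_i$. So Fact 2 says that
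$$\sum_{i<j}|e_i\times e_j|\le 6\operatorname{area}(Q).\tag{1}$$

The next lemma is the average-degree form of a bound of Fajtlowicz [13], proved by the method of Motzkin and Straus [15]. We claim no novelty for it; to our knowledge it is contained in work of Abiad, Kumar and Pragada [1].

**Lemma 1.** *A graph with $N$ vertices, average degree $\bar d$ and clique number $\omega$ has an independent set of size at least $2N/(\bar d+\omega+1)$.*

*Proof.* Let $x$ minimize
$$F(x)=(\omega+1)\sum_v x_v^2+2\sum_{uv\in E}x_ux_v$$
over all probability vectors on the vertices. The uniform vector shows that $F(x)\le(\bar d+\omega+1)/N$. Delete the vertices of weight zero. By minimality, every remaining vertex $v$ satisfies
$$(\omega+1)x_v+\sum_{u\sim v}x_u=F(x).$$

Among the largest independent sets of the remaining graph, choose one, $S$, of maximum weight $x(S)$. Every vertex outside $S$ has a neighbor in $S$. Let $T$ be the set of those that have exactly one. The vertices of $T$ adjacent to a given $v\in S$ form a clique together with $v$, since otherwise $S$ could be enlarged. Each of them has weight at most $x_v$, since otherwise it could replace $v$. Hence $x(T)\le(\omega-1)x(S)$. Summing the last display over $v\in S$ gives
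$$|S|\,F(x)\ge(\omega+1)x(S)+2\bigl(1-x(S)\bigr)-x(T)\ge2.\qquad\blacksquare$$

The upper bounds are easier to prove on the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$. The *cap* with center $c$ and radius $r$ is $\{y\in\mathbb S^d:\langle c,y\rangle\ge\cos r\}$. A *cap system* for a finite set $X\subset\mathbb S^d$ consists of disjoint pairs from $X$, each contained in a cap assigned to it, such that any two of the caps satisfy $\angle(c,c')\ge r+r'$. In particular,
$$r+r'\le\pi\quad\text{and}\quad\langle c,c'\rangle\le\cos(r+r').\tag{2}$$
Let $\kappa(X)$ be the largest number of caps in a cap system. It does not increase when we pass to a subset of $X$.

**Lemma 2.** *Let $P\subset\mathbb R^d$ be a stereographic image of $X$. Every sufficiently small perturbation $P'$ of $P$ satisfies $\nu(P')\le\kappa(X)$. In particular, $f_d(|X|)\le\kappa(X)$.*

*Proof.* Disjoint balls lift to disjoint caps. Suppose that a sequence of sets converging to $P$ has strong matchings of size $\kappa(X)+1$. Pass to a subsequence along which the matched pairs are fixed and the centers and radii of the lifted caps converge. All the conditions defining a cap system are closed, so the limit is a cap system for $X$ of size $\kappa(X)+1$, a contradiction. $\blacksquare$

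We also need a crude form of the standard moment bound.

**Lemma 3.** *Let $\ell$ be even. Let $Y_1,Y_2,\dots$ be finitely many $\ell$-wise independent variables of mean zero, with $|Y_i|\le M$ and $\sum_i\mathbb EY_i^2\le M^2$. Then $\Pr[\,|\sum_i Y_i|\ge\lambda\,]\le(\ell M/\lambda)^\ell$.*

*Proof.* Expand $\mathbb E(\sum_i Y_i)^\ell$ and group the terms according to which of the $\ell$ indices coincide. There are at most $\ell^\ell$ such partitions. A partition with a singleton block contributes zero. Any other contributes at most $M^\ell$, because $\sum_i\mathbb E|Y_i|^s\le M^s$ for $s\ge2$. Now apply Markov's inequality. $\blacksquare$

## 3 Strong Matching in the Plane

Let $P$ be any set of $n\ge 2$ points in the plane. For $a\in P$ and $x\neq a$, let $\varphi_a(x)\in\mathbb R/\pi\mathbb Z$ be the direction of the line $xa$. Fix an order on each pair $e=\{a,b\}$ of points of $P$. For $x$ not on the line $ab$, put
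$$\alpha_e(x)=\varphi_b(x)-\varphi_a(x)\bmod\pi\ \in(0,\pi).$$
By the inscribed angle theorem, the level sets of $\alpha_e$ are the circles through $a$ and $b$, with $a$ and $b$ removed. Let $D_e(\alpha)$ be the closed disk bounded by the circle of level $\alpha$. We call these disks the *pencil* of $e$.

**Observation 1.** *As $\alpha$ varies, the normals of $D_e(\alpha)$ at $a$ and at $b$ rotate at unit speed. For any other point $x$, the values of $\alpha$ for which $D_e(\alpha)$ contains $x$ form an initial or a final segment of $(0,\pi)$. The same is true for the interior of $D_e(\alpha)$.*

Thus the values of $\alpha$ for which $D_e(\alpha)$ is a Delaunay disk form an interval $J_e$, possibly empty. Give each $J_e$ the measure $d\alpha/\pi$. Together these define a measure $\mu$ on the set of all Delaunay disks, and we call its values *mass*.

The length of $J_e$ is the angle that Rivin [16] attaches to a Delaunay edge, and angle counting also underlies the toughness proofs in [12, 8]. The new ingredient is the following estimate.

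**Lemma 4.** $(\mu\times\mu)\{(D,D'):D\cap D'\ne\emptyset\}\le5(n-1)$.

We prove it through Lemmas 5–8, and then turn it into a strong matching. For $p\in P$, let $m_p$ be the mass of the Delaunay disks that pass through $p$.

**Lemma 5.** *We have $m_p\le2$ for every $p\in P$, and $\sum_pm_p=2(n-1)$. The total mass of $\mu$ is $n-1$.*

*Proof.* Fix a unit vector $\theta$, and grow a disk through $p$ with inner normal $\theta$ at $p$. It reaches a second point of $P$ unless $\theta$ is an outer normal of the convex hull of $P$ at $p$. For all but finitely many $\theta$, it does not reach two new points at the same time. Every Delaunay disk through $p$ arises in this way.

By Observation 1, $\pi m_p$ therefore equals $2\pi$ minus the exterior angle of the hull at $p$. This angle is zero if $p$ is not a vertex of the hull. The exterior angles add up to $2\pi$, so $\sum_p m_p=2(n-1)$. Each disk is counted at two points, so the total mass is $n-1$. $\blacksquare$

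The next lemma is a fractional version of the lower bound for blocking a Delaunay triangulation [4].

**Lemma 6.** *For every point $x$, the Delaunay disks containing $x$ in their interior have mass at most $1$.*

*Proof.* For $x\in P$ there are no such disks, so assume $x\notin P$. The Delaunay disks of $P\cup\{x\}$ are those of $P$ that do not contain $x$, together with disks through $x$. By Lemma 5 applied to $P\cup\{x\}$, the latter have mass at most $2$ and the total mass is $n$. Hence $n\le(n-1)-\mu\{D:x\in D\}+2$. $\blacksquare$

Call $x$ *generic* if it lies on no line through two points of $P$ and on no circle through three. Almost every $x$ is generic. For such $x$, define
$$q_a=\frac{a-x}{|a-x|^2},\qquad Q_x=\operatorname{conv}\bigl(\{0\}\cup\{q_a:a\in P\}\bigr),\qquad E(x)=\{e:\alpha_e(x)\in J_e\}.$$
So $E(x)$ lists the pairs that have a Delaunay disk whose boundary passes through $x$.

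The inversion $y\mapsto(y-x)/|y-x|^2$ takes the disks with $x$ on their boundary to the closed half-planes that miss the origin. Also, no three of the points $0$ and $q_a$, $a\in P$, are collinear. This gives the first part of the next observation. The second part follows by differentiation.

**Observation 2.** *A pair $\{a,b\}$ belongs to $E(x)$ if and only if $q_aq_b$ is an edge of $Q_x$. The gradient of $\varphi_a$ at $x$ is $q_a$ rotated by a right angle, in the same sense for all $a$.*

**Lemma 7.** $\displaystyle\int_{\mathbb R^2}\operatorname{area}(Q_x)\,dx=\frac{\pi^2}{2}(n-1)$.

*Proof.* Triangulating $Q_x$ from the origin gives
$$\operatorname{area}(Q_x)=\frac12\sum_{\{a,b\}\in E(x)}|q_a\times q_b|.$$
Fix $e=\{a,b\}$. A point off the line $ab$ is determined by the two lines joining it to $a$ and $b$. So, up to null sets, $x\mapsto(\varphi_a(x),\varphi_b(x))$ is a bijection from the plane to the torus $(\mathbb R/\pi\mathbb Z)^2$. By Observation 2 its Jacobian is $|q_a\times q_b|$ in absolute value. It takes $\{x:e\in E(x)\}$ to the band $\{\varphi_b-\varphi_a\in J_e\}$, whose area is $\pi|J_e|$. The pair $e$ thus contributes $\pi|J_e|/2$ to the integral. Finally, $\sum_e|J_e|=\pi(n-1)$ by Lemma 5. $\blacksquare$

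For Delaunay disks $D,D'$ from different pencils, let $\operatorname{cr}(D,D')$ be the number of points of $\partial D\cap\partial D'$ that are not in $P$. For disks from the same pencil, put $\operatorname{cr}(D,D')=0$.

**Lemma 8.** $\displaystyle\iint \operatorname{cr}(D,D')\,d\mu(D)\,d\mu(D')\le6(n-1)$.

*Proof.* For $e=\{a,b\}$ put $v_e=q_b-q_a$. For $e\ne f$, the map $x\mapsto(\alpha_e(x),\alpha_f(x))$ has Jacobian $|v_e\times v_f|$ in absolute value, by Observation 2. A point $(\alpha,\beta)\in J_e\times J_f$ has exactly $\operatorname{cr}(D_e(\alpha),D_f(\beta))$ preimages. The change of variables formula with multiplicities gives
$$\int_{J_e}\int_{J_f}\operatorname{cr}\bigl(D_e(\alpha),D_f(\beta)\bigr)\,d\beta\,d\alpha=\int_{\{x:\ e,f\in E(x)\}}|v_e\times v_f|\,dx .$$
Sum this over all ordered pairs $e\neq f$ and divide by $\pi^2$. Up to sign, the vectors $v_e$ with $e\in E(x)$ are the vectors of distinct edges of $Q_x$. So (1) and Lemma 7 give
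$$\iint \operatorname{cr}\,d\mu\,d\mu=\frac2{\pi^2}\int\sum_{\{e,f\}\subseteq E(x)}|v_e\times v_f|\,dx\le\frac{12}{\pi^2}\int\operatorname{area}(Q_x)\,dx=6(n-1).\qquad\blacksquare$$

*Proof of Lemma 4.* A Delaunay disk is tangent to at most two disks of any other pencil, so the tangent pairs form a null set. It also cannot contain a Delaunay disk of another pencil, because it contains only two points of $P$. Hence, for almost every intersecting pair $(D,D')$, the two boundaries have exactly two common points. For such a pair,
$$|D\cap D'\cap P|+\operatorname{cr}(D,D')=2 .$$
By Lemma 5, the integral of the first term over all pairs is $\sum_pm_p^2\le2\sum_pm_p=4(n-1)$. By Lemma 8, the integral of the second is at most $6(n-1)$. So twice the measure of the intersecting pairs is at most $10(n-1)$. $\blacksquare$

**Theorem 1.** *Every set of $n$ points in the plane has a strong matching of size at least $\lceil 2(n-1)/9\rceil$.*

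*Proof.* Let $M$ be a large integer. From each $J_e$ cut as many disjoint subintervals of mass $1/M$ as possible. By Lemma 5, their total number $N$ satisfies
$$M(n-1)-n^2\le N\le M(n-1).$$
Choose one disk from each subinterval, uniformly and independently, and let $G$ be the intersection graph of the chosen disks. By Lemma 4, the expected sum of the degrees in $G$ is at most $5M^2(n-1)$. Almost surely no two chosen disks are tangent. Fix an outcome with no tangent pair and with degree sum at most $5M^2(n-1)$.

By Observation 1 and Lemma 6, any point lies in the interior of at most $M+2\binom n2\le M+n^2$ chosen disks. The disks of a clique of $G$ have pairwise intersecting interiors, so they still intersect pairwise after being shrunk slightly. By Fact 1, four points pierce their interiors. The clique number of $G$ is therefore at most $4(M+n^2)$.

An independent set of $G$ is a strong matching. Lemma 1 gives
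$$\nu(P)\ge\frac{2N}{5M^2(n-1)/N+4(M+n^2)+1},$$
and the right side tends to $2(n-1)/9$ as $M\to\infty$. $\blacksquare$

## 4 Strong Matching in $\mathbb R^d$

In this section we prove the following theorem. The lower bound is the familiar argument behind the Besicovitch covering theorem [14, 18]. The upper bound is the new part.

**Theorem 2.** *There is a constant $c>0$ such that, for all sufficiently large $d$ and all $n\ge2^d$,*
$$5^{-d}n\le f_d(n)\le2^{-cd}n.$$

*Proof of the lower bound.* For $p\in P$, let $\rho_p$ be the distance from $p$ to a nearest neighbor, and let $B_p$ be the ball of radius $\rho_p$ centered at $p$. The ball whose diameter joins $p$ to that neighbor is a Delaunay ball contained in $B_p$. Repeatedly select a smallest remaining ball $B_p$ and discard it, together with all the remaining balls that meet it. It suffices to show that each step discards at most $5^d$ balls.

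Normalize so that the selected ball is the unit ball. The centers of two discarded balls, with $|p|\ge|p'|$, satisfy $|p-p'|\ge\rho_p\ge\max\{1,|p|-1\}$. Project each center of norm greater than $2$ radially onto the sphere of radius $2$. We check that the distances remain at least $1$.

- If only $p$ moves, it moves by $|p|-2$, so its distance from $p'$ is still at least $1$.
- If both move, then $|p|-1\le|p|-|p'|+|p'|\cdot\bigl|p/|p|-p'/|p'|\bigr|$. The two unit vectors are therefore at distance at least $1/2$, and the projected points at distance at least $1$.

By volume, a ball of radius $2$ contains at most $5^d$ points at mutual distance at least $1$. $\blacksquare$

*Proof of the upper bound.* Fix a small absolute constant $\varepsilon>0$. The constants hidden in $O(\varepsilon)$ below are absolute. Put $h=\lfloor(d+1)/2\rfloor$ and $A=\lfloor e^{\varepsilon^2h/8}\rfloor$. By Hoeffding's inequality applied to random sign vectors, $\mathbb R^h$ contains $A^2$ unit vectors whose pairwise inner products lie in $[-\varepsilon,\varepsilon]$.

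Take $A$ such vectors $u_i$ and $A^2$ such vectors $v_j$ in two orthogonal $h$-dimensional subspaces of $\mathbb R^{d+1}$. Let $X\subset\mathbb S^d$ consist of the $A^3$ points
$$x_{ij}=\sqrt{0.4}\,u_i+\sqrt{0.6}\,v_j .$$

**Claim 1:** $\kappa(X)\le CA^2$ for a constant $C=C(\varepsilon)$.

Consider a cap system. By (2), at most two of its caps have radius at least $\pi/2$, and we ignore them. To a cap with center $z$, radius $r$ and pair $(x_{ij},x_{i'j'})$, assign the *profile*
$$(r,\,p,\,p',\,s,\,s')=\bigl(r,\ \langle z,u_i\rangle,\ \langle z,u_{i'}\rangle,\ \langle z,v_j\rangle,\ \langle z,v_{j'}\rangle\bigr).$$
Divide the caps into a bounded number of classes so that, within a class, each entry of the profile varies by at most $\varepsilon$, and either always $j=j'$ or always $j\ne j'$. Put $K=\lceil1/\varepsilon\rceil$. We show that no class has more than $KA^2$ caps.

Suppose that some class does. Let $(r,p,p',s,s')$ be the profile of one of its caps, and put $\bar p=(p+p')/2$ and $\bar s=(s+s')/2$. Since the cap contains its pair,
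$$0<\cos r\le\sqrt{0.4}\,\bar p+\sqrt{0.6}\,\bar s .\tag{3}$$
By (2), the mean $\bar z$ of the centers of any $K$ caps of the class satisfies $|\bar z|^2\le\cos2r+O(\varepsilon)$.

By the pigeonhole principle, some $K$ caps of the class have the same index $j$. Their mean has $\langle\bar z,v_j\rangle=s+O(\varepsilon)$, so $s^2\le\cos 2r+O(\varepsilon)$. Likewise, some $K$ caps have the same $j'$, and some $K$ caps have the same ordered pair $(i,i')$. Hence
$$\max\{s^2,s'^2,p^2,p'^2\}\le\cos2r+O(\varepsilon).\tag{4}$$

**Case 1:** $j=j'$. Then $i\ne i'$ throughout the class, and $u_i,u_{i'}$ are nearly orthogonal. The $K$ caps with the same pair $(i,i')$ now give $2\bar p^2\le p^2+p'^2\le\cos2r+O(\varepsilon)$. Since $|z|=1$, we also have $2\bar p^2+\bar s^2\le1+O(\varepsilon)$. Together with (4), these give
$$W:=2.2\,\bar p^2+1.9\,\bar s^2=(2\bar p^2+\bar s^2)+0.1\,(2\bar p^2)+0.9\,\bar s^2\le1+\cos2r+O(\varepsilon).$$
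By (3) and the Cauchy–Schwarz inequality,
$$1+\cos2r=2\cos^2r\le\Bigl(\frac{0.8}{2.2}+\frac{1.2}{1.9}\Bigr)W\le0.996\,W .$$

**Case 2:** $j\ne j'$. Since $|z|=1$, we have $\bar p^2+2\bar s^2\le1+O(\varepsilon)$. Together with (4), this gives
$$W:=1.8\,\bar p^2+2.2\,\bar s^2=(\bar p^2+2\bar s^2)+0.8\,\bar p^2+0.2\,\bar s^2\le1+\cos2r+O(\varepsilon).$$
As before,
$$1+\cos2r\le\Bigl(\frac{0.8}{1.8}+\frac{1.2}{2.2}\Bigr)W\le0.996\,W .$$

In both cases $1+\cos2r=O(\varepsilon)$. But (4) gives $1+\cos 2r\ge1-O(\varepsilon)$. This is a contradiction when $\varepsilon$ is small, and Claim 1 follows.

Now let $n\ge2^d$, so that $n\ge A^3$. Take $\lceil n/A^3\rceil$ scaled copies of a stereographic image of $X$. Place each copy inside an open ball of radius $0.1$, with the centers of these balls at mutual distance at least $3$. Delete the surplus points from one copy, and perturb the whole set slightly into general position. By Lemma 2, a strong matching has at most $CA^2$ balls that match two points of any one copy.

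A ball that matches points of different copies has radius greater than $1$. At most two such balls meet a given copy. Indeed, three of them would contain three disjoint unit balls with centers in a ball of radius $1.1$, and two of those centers would be at distance at most $1.1\sqrt3<2$. So there are no more such balls than copies, and
$$f_d(n)\le\lceil n/A^3\rceil(CA^2+1)\le4Cn/A .$$
Since $A=2^{\Omega(d)}$, the upper bound follows. $\blacksquare$

## 5 Strong Matching in Unbounded Dimension

The set $X$ of Section 4 has $\kappa(X)=O(|X|^{2/3})$. With a larger dimension, the exponent can be brought down to $o(1)$.

**Theorem 3.** *There is a constant $C$ such that, for every sufficiently large $n$, some dimension $d$ satisfies*
$$\max\{d,\ f_d(n)\}\le\exp\bigl(C\sqrt{\log n\,\log\log n}\bigr).$$

Our point set is a sparse random subset of a Reed–Solomon code. The idea of sampling from a structured family of vectors goes back at least to Alon and Szegedy [6]. The counting in Lemma 11 follows Alon and Rödl [5].

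Let $k$ be a sufficiently large multiple of $6400$, and let $q$ be a prime with $k^k\le q\le2k^k$. Put
$$t=k/q,\qquad\rho=q^{-k/20},\qquad\sigma=8q^2\rho,\qquad n=q^{k/6400}.$$
Let $V$ be the set of polynomials over $\mathbb F_q$ of degree less than $k$. To $a\in V$ assign the unit vector $x_a\in\mathbb R^{\mathbb F_q\times\mathbb F_q}$ that has entries $q^{-1/2}$ at the positions $(z,a(z))$ and zeros elsewhere. Then $q\langle x_a,x_b\rangle$ is the number of points at which $a$ and $b$ agree. In particular, $\langle x_a,x_b\rangle\le t$ for $a\ne b$.

Distinct polynomials are *adjacent* if they agree at $3k/4$ points or more. We write $\Gamma(a)$ for the set of polynomials adjacent to $a$. Two pairs $(a,b)$ and $(a',b')$ are *linked* if $a'$ and $b'$ both lie in $\Gamma(a)\cap\Gamma(b)$. The *density* of a subset of $V$ or $V^2$ is its relative size.

**Lemma 9.** *If $A,B\subseteq V$ have density at least $\rho$, then at least $|A||B|/q$ pairs in $A\times B$ are adjacent.*

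*Proof.* Put $j=3k/4$. A *slice* is the set of polynomials with prescribed values at $i<j$ distinct points. At the other points, which we call *free*, the values of a uniformly random member of the slice are uniform and $(k/4)$-wise independent.

Let $A'$ be a subset of a slice with relative density at least $2^{-k}\rho$. Call $(z,v)$, with $z$ free, *light* for $A'$ if fewer than $|A'|/(2q)$ members of $A'$ take the value $v$ at $z$.

We claim that there are fewer than $q^2/8$ light pairs. Suppose otherwise, and let $Y(a)$ be the number of light pairs of the form $(z,a(z))$. The mean $m$ of $Y$ over the slice is at least $q/8$, while its mean over $A'$ is less than $m/2$. By Markov's inequality, at least a third of $A'$ satisfies $Y\le3m/4\le m-q/32$. By Lemma 3 with $\ell=k/4$ and $M=\sqrt q$, this event has probability at most $(8k/\sqrt q)^{k/4}$ on the slice. That is less than $2^{-k}\rho/3$, a contradiction.

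Now start from $A$ and $B$, and repeat the following step $j$ times. Choose a pair $(z,v)$, with $z$ free, that is light for neither of the two current sets. Then restrict both sets to the polynomials with value $v$ at $z$. Each step keeps at least a $1/(2q)$ fraction of each set, so the relative densities drop by a factor of at most $2$. The claim therefore applies at every step and leaves at least $q(q-j)-q^2/4\ge q^2/2$ choices.

Consequently, the number of tuples $(z_1,\dots,z_j,a,b)$ with distinct $z_i$, with $(a,b)\in A\times B$, and with $a(z_i)=b(z_i)$ for all $i$, is at least
$$(q^2/2)^j\,\frac{|A||B|}{(2q)^{2j}}=\frac{|A||B|}{8^j}.$$
At most $|A|q^j$ tuples have $a=b$. This is less than half of the bound, because $|B|\ge q^{19k/20}$. A pair with $a\ne b$ occurs at most $k^j$ times, and only if it is adjacent. Finally, $2(8k)^j\le k^k\le q$. $\blacksquare$

**Lemma 10.** *If $H\subseteq V^2$ has density at least $\sigma$, then all pairs $(a,b)$ outside a set of density at most $\sigma$ are linked to at least $|H|/(4q^4)$ members of $H$.*

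*Proof.* Let $H'\subseteq V^2$ have density at least $4\rho$. Let $A$ be the set of all $a$ with $|H'\cap\Gamma(a)^2|<|H'|/(2q^2)$. We show that $A$ has density less than $q\rho$.

Suppose not. By Lemma 9, all $a'$ outside a set of density $\rho$ satisfy $|A\cap\Gamma(a')|\ge|A|/q$. For each such $a'$, Lemma 9 applies again: all $b'$ outside a set of density $\rho$ satisfy $|A\cap\Gamma(a')\cap\Gamma(b')|\ge|A|/q^2$. The last inequality thus holds for at least half of the pairs $(a',b')\in H'$. By double counting, some $a\in A$ has $|H'\cap\Gamma(a)^2|\ge|H'|/(2q^2)$, a contradiction.

Apply this first to $H'=H$. Then, for each non-exceptional $a$, apply it to $H'=H\cap\Gamma(a)^2$, which has density at least $4\rho$. The exceptional pairs $(a,b)$ have density at most $2q\rho\le\sigma$. $\blacksquare$

**Lemma 11.** *There is a set $R\subseteq V$ of $n$ polynomials with the following two properties.*

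1. *Among any $q^5$ disjoint pairs from $R$, two are linked.*
2. *For every unit vector $w$, fewer than $q^2$ members $a$ of $R$ satisfy $\langle w,x_a\rangle\ge\sqrt t/10$.*

*Proof.* Choose $n$ polynomials independently and uniformly. They are distinct with probability at least $1-n^2/q^k$. We show that each property fails with probability $o(1)$ as $k\to\infty$.

*Property 1.* Put $m=q^5$, and expose $m$ independent uniform pairs one at a time. Let $H_i$ be the set of pairs in $V^2$ that are linked to none of the first $i-1$. Call step $i$ *cutting* if $H_i$ has density at least $\sigma$ and the $i$th pair is linked to at least $|H_i|/(4q^4)$ members of $H_i$. There are at most $4q^4\ln(1/\sigma)+1\le m/2$ cutting steps.

Call step $i$ *rare* if it is not cutting and the $i$th pair lies in $H_i$. Given the past, a step is rare with probability at most $\sigma$. This is immediate if $H_i$ has density less than $\sigma$, and otherwise it follows from Lemma 10.

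If no two of the $m$ pairs are linked, then at least $m/2$ steps are rare. This has probability at most $2^m\sigma^{m/2}$. There are at most $n^{2m}$ ways to choose the pairs from the sample, so Property 1 fails with probability at most $(2n^2\sqrt\sigma)^m=o(1)$.

*Property 2.* Fix a unit vector $w$, and let $a$ be uniform in $V$. We claim that
$$\Pr\bigl[\langle w,x_a\rangle\ge\sqrt t/20\bigr]=\Pr\Bigl[\sum_zw(z,a(z))\ge\sqrt k/20\Bigr]\le2/n^2 .$$
Call an entry of $w$ *big* if its absolute value exceeds $q^{-1/4}$. There are fewer than $\sqrt q$ big entries. Put $\ell=k/1600$. The probability that the sum contains at least $\ell$ big entries is at most $(\sqrt q/q)^\ell=n^{-2}$. If it contains fewer, they contribute at most $\sqrt\ell=\sqrt k/40$, by the Cauchy–Schwarz inequality.

The contribution of the other entries has mean at most $\|w\|_1/q\le1$. By Lemma 3 with $M=2q^{-1/4}$, it deviates from its mean by $1$ or more with probability at most $(2kq^{-1/4})^k\le n^{-2}$. Since $\sqrt k/40+2\le\sqrt k/20$, the claim follows.

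The unit sphere has a $(\sqrt t/20)$-net of size at most $(1+40/\sqrt t)^{q^2}\le q^{q^2}$. If Property 2 fails, then some vector of the net has inner product at least $\sqrt t/20$ with $q^2$ sampled vectors. This has probability at most
$$q^{q^2}n^{q^2}(2/n^2)^{q^2}=(2q/n)^{q^2}=o(1).\qquad\blacksquare$$

**Lemma 12.** *The set $X=\{x_a:a\in R\}$ satisfies $\kappa(X)\le q^8$.*

*Proof.* Consider a cap system for $X$. Define $r_0\in(\pi/4,\pi/2)$ by $\tan^2r_0=1+t$. By (2), the centers of two caps of radius at least $r_0$ have inner product at most $\cos2r_0\le-t/3$. The sum of these centers has nonnegative squared norm, so there are at most $1+3/t\le q$ such caps. Discard them.

For a remaining cap with center $c$, radius $r$ and pair $(x_a,x_b)$, put
$$u=\frac{c}{\cos r},\qquad\tau=\tan r,\qquad s=x_a+x_b,\qquad y=s-u .$$
We have $|s|^2\le2+2t$, $\langle u,s\rangle\ge2$ and $|u|^2=1+\tau^2$. Therefore $|y|^2\le\tau^2-1+2t$. It follows that
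$$|y|^2\le3t\qquad\text{and}\qquad\tau\ge1+\tfrac12|y|^2-t-O(t^2).$$
For two remaining caps, (2) gives
$$\langle u,u'\rangle\le1-\tau\tau'\le2t-\tfrac12\bigl(|y|^2+|y'|^2\bigr)+O(t^2).$$
Substituting $u=s-y$ and $u'=s'-y'$, we obtain
$$\langle s,s'\rangle-\langle y,s'\rangle-\langle y',s\rangle\le2t-\tfrac12|y+y'|^2+O(t^2)\le 2t+O(t^2).\tag{5}$$

Draw an arc from a cap to another if the vector $y$ of the first has inner product at least $t/5$ with a point in the pair of the second. In that case the unit vector $y/|y|$ has inner product at least $\sqrt t/(5\sqrt3)>\sqrt t/10$ with that point. By Property 2, every out-degree is less than $q^2$.

If the pairs of two caps are linked, then $\langle s,s'\rangle\ge3t$. So (5) gives $\langle y,s'\rangle+\langle y',s\rangle\ge t-O(t^2)\ge4t/5$, and the two caps are joined by an arc. By Property 1, every set of caps that spans no arc has size less than $q^5$. The underlying graph has average degree less than $2q^2$, so by Turán's theorem it has at most $(2q^2+1)q^5$ vertices. With the discarded caps, the total is at most $q^8$. $\blacksquare$

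*Proof of Theorem 3.* Given a large $n$, choose the smallest multiple $k$ of $6400$ for which $q^{k/6400}\ge n$. Then $k^2\log k=O(\log n)$, and so
$$\log q=O(k\log k)=O\bigl(\sqrt{\log n\log\log n}\bigr).$$
Take $n$ points of the set in Lemma 12. They lie on $\mathbb S^d$ with $d=q^2-1$, and Lemma 2 gives $f_d(n)\le q^8$. $\blacksquare$

## 6 Conclusion

We studied how many disjoint balls, each containing two points, are guaranteed by a set of $n$ points. We proved the following.

- In the plane there are always at least $\lceil 2(n-1)/9\rceil$.
- In $\mathbb R^d$ the guaranteed number is $2^{-\Theta(d)}n$, for $n\ge 2^d$.
- In unrestricted dimension it can be as small as $\exp O(\sqrt{\log n\log\log n})$.

We have not determined the planar constant, which now lies between $2/9$ and $36/73$. Our denominator is $5+4$, where $5$ comes from Lemma 4 and $4$ from Fact 1. The proof uses Fact 1 only to find a point in a quarter of the disks of a clique. Does every finite family of pairwise intersecting disks have a point in a third of its members? A positive answer would raise the bound to $\lceil (n-1)/4\rceil$.

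Two further problems are to find a counterpart of Lemma 4 for other convex shapes, and to decide whether the bound of Theorem 3 is close to the truth.
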